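\documentclass{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{Teo}{\textsc{Theorem}}[section]
\newtheorem{Lema}[Teo]{\textsc{Lemma}}
\newtheorem{Corol}[Teo]{\textsc{Corollary}}
\newtheorem{Ques}[Teo]{\textsc{Question}}
\newtheorem{Cla}{Claim}

\newcommand{\cc}{\mathfrak{c}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Sel}{\mathcal{S}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\spn}[1]{\langle #1\rangle}
\newcommand{\ulim}[1]{#1\text{-}\!\lim}
\DeclareMathOperator{\bs}{bs}
\newenvironment{pcl}{\begin{proof}[Proof of the claim]\renewcommand{\qedsymbol}{$\blacksquare$}}{\end{proof}}

\title[On products of selectively pseudocompact groups]{On products of selectively pseudocompact, countably pracompact and countably compact groups}
\author{Claude}
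\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove in ZFC that a product of topological groups is selectively pseudocompact whenever all its finite subproducts are. This fails for spaces, and it settles negatively the case $\alpha=\omega$ of the Comfort-like question for selectively pseudocompact groups, which was open even consistently. We then prove, again in ZFC, that no other nontrivial law governs countable compactness, countable pracompactness and selective pseudocompactness in countable products of at most $\cc$ groups. The products, repetitions allowed, that have each of the three properties can be prescribed simultaneously. The only restrictions are monotonicity, the implications between the properties, and the first theorem.
\end{abstract}

\maketitle

\section{Introduction}

All spaces are Tychonoff, all topological groups are Hausdorff, and $\omega^*$ is the set of free ultrafilters on $\omega$. A point $x$ is an \emph{accumulation point} of a sequence $(x_n)_{n\in\omega}$ if each neighborhood of $x$ contains $x_n$ for infinitely many $n$. Equivalently, $x=\ulim{p}_n x_n$ for some $p\in\omega^*$. A space $X$ is
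\begin{itemize}
\item \emph{countably compact} if every sequence in $X$ has an accumulation point;
\item \emph{countably pracompact} if it has a dense subset every sequence in which has an accumulation point in $X$;
\item \emph{selectively pseudocompact} \cite{GO} if, for every sequence $(U_n)_{n\in\omega}$ of nonempty open sets, some sequence of points $x_n\in U_n$ has an accumulation point.
\end{itemize}
Each property implies the next, the last one implies pseudocompactness, and all are preserved by continuous surjections.

By the theorem of Comfort and Ross \cite{CR}, products of pseudocompact groups are pseudocompact. Much work has gone into finding out what remains of this for the three stronger properties. Two countably compact groups can have a product which is not countably compact. This was shown by van Douwen \cite{vD} under Martin's axiom, and by Hru\v{s}\'ak, van Mill, Ramos-Garc\'ia and Shelah \cite{HMRS} in ZFC. Comfort posed a finer problem.

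\begin{Ques}[\cite{Co}, Question 477]
Is every cardinal $\alpha\le 2^{\cc}$ the least exponent at which the powers of some topological group fail to be countably compact?
\end{Ques}

Tomita \cite{T05} gave a consistent positive answer. For $\alpha\le\omega$, examples in ZFC are obtained by applying his transfer theorem \cite{T19} to a group constructed by Rodrigues, Szeptycki and Tomita \cite{RST}.

For the other two properties, the counterexamples in the literature use additional axioms. Garc\'ia-Ferreira and Tomita obtained under CH, for each $k\geq 1$, a group $G$ with $G^k$ countably compact and $G^{k+1}$ not selectively pseudocompact \cite{GT18}. From two non-equivalent selective ultrafilters $p$ and $q$, they obtained a $p$-compact group and a $q$-compact group whose product is not selectively pseudocompact \cite{GT20}. Under Martin's axiom, Bardyla, Ravsky and Zdomskyy \cite{BRZ} found a countably compact group whose square is not countably pracompact. Tomita and Trianon-Fraga \cite{TT23} used $\cc$ incomparable selective ultrafilters to build a group whose powers first fail to be countably pracompact at the exponent $\omega$. They asked the following.

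\begin{Ques}[\cite{TT23}]\label{qsel}
Which cardinals $\alpha$ occur as the least exponent at which the powers of a topological group fail to be selectively pseudocompact?
\end{Ques}

They noted that only $\alpha\le\omega$ can occur, and that $\alpha=\omega$ was the one case with no consistent answer. For spaces this case does occur: Frol\'ik \cite{Fr} constructed a space whose finite powers are countably compact and whose countable power is not pseudocompact. As just recalled, it also occurs for groups when the property is countable compactness or countable pracompactness. Selective pseudocompactness of groups turns out to behave differently.

\begin{Teo}\label{A}
A product of topological groups is selectively pseudocompact if and only if all its finite subproducts are selectively pseudocompact.
\end{Teo}

Our second theorem says that nothing else can be proved about countable products. Given a set $I$, let $\MM$ be the set of functions $m:I\to\omega+1$ that vanish outside a countable set, ordered pointwise. Call $m$ \emph{finite} if $\sum_i m(i)<\omega$. For a family $(G_i)_{i\in I}$ of groups, write
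\[
G^m=\prod_{i\in I}G_i^{m(i)}.
\]
A \emph{lower set} is a nonempty downward closed subset of $\MM$. A lower set $\Sel$ has \emph{finite character} if $m\in\Sel$ whenever all finite $m'\le m$ belong to $\Sel$.

\begin{Teo}\label{B}
Let $0<|I|\le\cc$ and $\CC,\PP,\Sel\subset\MM$. The following are equivalent.
\begin{enumerate}[(i)]
\item There are topological groups $(G_i)_{i\in I}$ such that, for every $m\in\MM$,
\begin{align*}
G^m\text{ is countably compact}&\iff m\in\CC,\\
G^m\text{ is countably pracompact}&\iff m\in\PP,\\
G^m\text{ is selectively pseudocompact}&\iff m\in\Sel.
\end{align*}
\item $\CC\subset\PP\subset\Sel$ are lower sets, and $\Sel$ has finite character.
\end{enumerate}
\end{Teo}

Both theorems are proved in ZFC. In particular, in this paper:
\begin{itemize}
\item we answer Question \ref{qsel} completely, and we show that the groups asked for in \cite[Questions 5.1 and 5.2]{TT23} do not exist;
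\item we obtain a group whose finite powers are countably compact and whose countable power is not countably pracompact, as asked in \cite[Question 5.3]{TT23};
\item we obtain two groups with countably compact countable powers whose product is not selectively pseudocompact.
\end{itemize}

The proof of Theorem \ref{A} is short. It rests on the observation that, in a group, the accumulation point can be moved to a prescribed position without leaving the given open sets. The proof of Theorem \ref{B} uses several earlier ideas. Adjoining generators as ultrafilter limits and then comparing dimensions is the scheme of \cite{TT23}. Our ultrafilters are adapted from \cite[Section 4]{HMRS}. Open sets that force linear independence appear in \cite{GT15}, and the recursive exclusion of accumulation points is in the style of \cite{vD,T19}. The main new ingredient is Lemma \ref{char}(b), which carries out the comparison of dimensions without selective ultrafilters.

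We regard Boolean groups as vector spaces over the field $2=\{0,1\}$, and $\spn{B}$ is the span of $B$. An indexed family is \emph{independent modulo} a subgroup $E$ if its image in the quotient by $E$ is linearly independent; in particular it has no repeated terms. In a Boolean group $D=\bigoplus_{i\in I}D_i$, the elements of $D_i$ are \emph{homogeneous of degree $i$}. A subgroup is \emph{graded} if it is spanned by homogeneous elements.

For $m\in\MM$ let $J_m=\{(i,j):i\in I,\ j<m(i)\}$, and say that $(i,j)$ has degree $i$. The coordinates of a point $x\in D^m$ are written $x^s$, $s\in J_m$. We fix an enumeration of $J_m$ of type at most $\omega$, and let $J_m[t]$ consist of its first $t+1$ elements, or of all of them if there are fewer. An \emph{array of type $m$} is a sequence $f=(f(k))_{k\in\omega}$ in $D^m$, and the elements $f^s(k)$ are its \emph{entries}. The array is \emph{independent} if the family
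\[
\{f^s(k):k\in\omega,\ s\in J_m[k]\}
\]
is independent. Subsequences of independent arrays are independent. For a finite $v\subset J_m$ we put $f^v(k)=\sum_{s\in v}f^s(k)$.

\section{Auxiliary results}

We begin with three lemmas of linear algebra. The first is standard.

\begin{Lema}\label{exch}
Let $E$ be a finite subgroup of a Boolean group. Every independent family $B$ becomes independent modulo $E$ after at most $\dim E$ of its members are deleted.
\end{Lema}
\begin{proof}
If $E\cap\spn{B}$ has a nonzero element, delete a member of $B$ that occurs in it. This lowers the dimension of $E\cap\spn{B}$. Repeat.
\end{proof}

The second is a form of Greene's multiple exchange property \cite{Gr}.

\begin{Lema}\label{lap}
Let $B$ and $Y$ be finite independent families in a Boolean group, and let $Y_0,\dots,Y_{a-1}$ partition $Y$. There are pairwise disjoint $B_0,\dots,B_{a-1}\subset B$ such that each $Y_j$ is independent modulo $\spn{B\setminus B_j}$.
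\end{Lema}
\begin{proof}
Extend $B$ to a basis $B'$ of $\spn{B\cup Y}$. Consider the matrix whose rows are the coordinates of the members of $Y$ in this basis. It has a nonsingular square submatrix that uses all rows. Expand the determinant of this submatrix by Laplace's rule along the groups of rows $Y_0,\dots,Y_{a-1}$. A nonzero term gives pairwise disjoint sets of columns $C_j\subset B'$ such that each $Y_j\times C_j$ minor is nonzero. So $Y_j$ is independent modulo $\spn{B'\setminus C_j}$. Put $B_j=B\cap C_j$.
\end{proof}

The third uses Erd\H{o}s's random coloring argument \cite{Er}.

\begin{Lema}\label{abs}
Let $(Y_n)_{n\in N}$ be finite subgroups of a Boolean group whose sum is direct, and write $Y_A=\sum_{n\in A}Y_n$. Let $F$ be a subgroup of dimension at most $d<\omega$. Then $N$ is a disjoint union $A\cup N_0\cup N_1$, where $|A|\le d(d+2)$ and
\[
Y_{N_c}\cap(F+Y_A)=0\qquad(c=0,1).
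\]
\end{Lema}
\begin{proof}
Choose a finite $A\subset N$ that maximizes $\dim(F\cap Y_A)-|A|/(d+2)$. The maximum exists, since the values are multiples of $1/(d+2)$ bounded above by $d$. It is nonnegative, so $|A|\le d(d+2)$.

Let $L=Y_{N\setminus A}\cap(F+Y_A)$. This group embeds in $(F+Y_A)/Y_A$, so $|L|\le 2^d$. Let $x\in L$ be nonzero, and let $S\subset N\setminus A$ be its support, that is, the least set with $x\in Y_S$. There is $y\in Y_A$ with $x+y\in F$, and $x+y\in Y_{A\cup S}\setminus Y_A$. Hence $\dim(F\cap Y_{A\cup S})>\dim(F\cap Y_A)$, and maximality gives $|S|\geq d+2$.

Color $N\setminus A$ at random with two colors. The probability that some nonzero element of $L$ has monochromatic support is at most $2^d\cdot2^{-d-1}<1$. So there is a coloring for which none has. Let $N_0$ and $N_1$ be its color classes.
\end{proof}

In the rest of this section $D=\bigoplus_{i\in I}D_i$ is a Boolean group. The next lemma is a countable version of \cite[Lemma 2.3]{TT23}.

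\begin{Lema}\label{red}
Suppose that each $D_i$ is a topological group, and let $m\in\MM$. If every independent array of any type $m'\le m$ has an accumulation point in $D^{m'}$, then $D^m$ is countably compact.
\end{Lema}
\begin{proof}
Let $x$ be an array of type $m$, and fix $q\in\omega^*$. Consider the classes of the sequences $x^s$ in the quotient of the ultrapower $D^\omega/q$ by the constants. Choose $J'\subset J_m$ indexing a basis of their span. For each $s\in J_m$ there are a finite $v(s)\subset J'$ and $c^s\in D$ such that
\begin{equation}\label{eqred}
x^s(n)=c^s+x^{v(s)}(n)
\end{equation}
for a set of $n$ belonging to $q$. Taking homogeneous components, we may assume that $c^s$ and the members of $v(s)$ have the degree of $s$. Identify $J'$, preserving degrees, with $J_{m'}$ for some $m'\le m$.

For each nonempty finite $v\subset J'$ and each $c\in D$ we have $\{n:x^v(n)\neq c\}\in q$. So we can choose $n_0<n_1<\cdots$ such that (\ref{eqred}) holds for $n=n_k$ and $s\in J_m[k]$, and $\{x^s(n_k):s\in J_{m'}[k]\}$ is independent modulo the finite group $\spn{x^s(n_l):l<k,\ s\in J_{m'}[l]}$. Then $(x(n_k)|_{J'})_{k\in\omega}$ is an independent array, so it has a $p$-limit for some $p\in\omega^*$. By (\ref{eqred}), $(x(n_k))_{k\in\omega}$ has a $p$-limit too.
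\end{proof}

We now fix the ultrafilters. Define positive integers $d_t,b_t$ and consecutive intervals $K_0,K_1,\dots$ partitioning $\omega$ by
\[
d_0=1,\qquad |K_t|=td_t+1,\qquad b_t=d_t+(t+1)(|K_t|+1),\qquad d_{t+1}=b_t+t\,b_t(b_t+2).
\]
Note that $\min K_t\geq t$. Let
\[
\mathcal B=\{U\subset\omega:|K_t\setminus U|\le d_t\text{ for all }t\}.
\]
Any $t$ members of $\mathcal B$ have a common point in $K_t$. Fix an almost disjoint family $\{T_\xi:\xi<\cc\}$ of infinite subsets of $\omega$. For each $\xi<\cc$, choose $p_\xi\in\omega^*$ containing $\mathcal B$ and the set $\bigcup_{t\in T_\xi}K_t$.

\begin{Lema}\label{char}
Let:
\begin{itemize}
\item $\Xi\subset\cc$ be countable;
\item for each $\xi\in\Xi$, $r_\xi$ be an independent array of type $m_\xi$;
\item $E$ be a finite graded subgroup of $D$;
\item $y$ be an independent array of type $m$.
\end{itemize}
Call a homomorphism $\chi:D\to2$ \emph{good} if $\ulim{p_\xi}_k\chi(r_\xi^s(k))=0$ for all $\xi\in\Xi$ and $s\in J_{m_\xi}$.
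\begin{enumerate}[(a)]
\item There is an infinite $S\subset\omega$ with the following property. For every $g:J_m\times S\to2$, each homomorphism $E\to2$ extends to a good $\chi$ such that, for each $s\in J_m$, $\chi(y^s(n))=g(s,n)$ for all but finitely many $n\in S$.
\item Suppose that $m\neq0$ is finite and $m\not\le m_\xi$ for all $\xi\in\Xi$. Then there are good $\chi_0,\chi_1$, vanishing on $E$, such that for all but finitely many $n$ there are $c<2$ and $s\in J_m$ with $\chi_c(y^s(n))=1$.
\end{enumerate}
\end{Lema}
\begin{proof}
Fix $t_0$ with $d_{t_0}\geq\dim E$; in (b), require also $t_0\geq|J_m|$. Deleting finitely many points from each $T_\xi$, $\xi\in\Xi$, we may assume that these sets are pairwise disjoint and contained in $[t_0,\infty)$.

In both parts we construct graded subgroups $E=E_{t_0}\subset E_{t_0+1}\subset\cdots$ with $\dim E_t\le d_t$, and step $t$ begins in the same way. If $t\in T_\xi$ with $\xi\in\Xi$, use Lemma \ref{exch} to choose $K'_t\subset K_t$ such that $|K_t\setminus K'_t|\le d_t$ and
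\[
R_t=\{r^s_\xi(k):k\in K'_t,\ s\in J_{m_\xi}[t]\}
\]
is independent modulo $E_t$. For the other $t$ let $R_t=\emptyset$. Always $|R_t|\le(t+1)|K_t|$. By the choice of $p_\xi$, at the end of the construction we have
\[
U_\xi:=\bigcup_{t\in T_\xi}K'_t\in p_\xi .
\]

(a) By Lemma \ref{exch}, we can choose $n_t\geq t$, larger than those chosen before, such that $\{y^s(n_t):s\in J_m[t]\}$ is independent modulo $E_t+\spn{R_t}$. Let $E_{t+1}$ be spanned by these elements, $E_t$ and $R_t$. Then $\dim E_{t+1}\le b_t\le d_{t+1}$.

The members of all the $R_t$, together with all the chosen $y^s(n_t)$, are independent modulo $E$. So any homomorphism on $E$ has an extension that vanishes on every $R_t$ and takes prescribed values at the chosen $y^s(n_t)$. This extension is good, because for each $\xi$ and $s$ it vanishes at $r^s_\xi(k)$ for all but finitely many $k\in U_\xi$. Take $S=\{n_t:t\geq t_0\}$.

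(b) By Lemma \ref{exch} there is a cofinite $N\subset\omega$ such that $\{y^s(n):n\in N,\ s\in J_m\}$ is independent modulo $E$. Let $Y_n=\spn{y^s(n):s\in J_m}$ for $n\in N$. Along with $E_t$ we construct a cofinite set $N^t\subset N$ and a partition $N^t=N^t_0\cup N^t_1$ such that
\begin{equation}\label{inv}
Y_{N^t_c}\cap E_t=0\qquad(c=0,1).
\end{equation}
Start with $N^{t_0}_0=N$ and $N^{t_0}_1=\emptyset$. At step $t$, the group
\[
F=E_t+\spn{R_t}+Y_{\min N^t}
\]
has dimension at most $b_t$. Lemma \ref{abs} gives a partition $N^t=A_t\cup N^{t+1}_0\cup N^{t+1}_1$ with $|A_t|\le b_t(b_t+2)$, such that (\ref{inv}) holds at $t+1$ for $E_{t+1}=F+Y_{A_t}$. This group is graded and has dimension at most $d_{t+1}$. Since $0\neq Y_{\min N^t}\subset F$, we have $\min N^t\in A_t$. Thus the sets $A_t$ partition $N$.

Fix $c<2$, and put $A_{t,c}=A_t\cap N^t_c$. We shall define a good $\chi_c$, vanishing on $E$, which takes the value $1$ at some $y^s(n)$ for every $n\in\bigcup_tA_{t,c}$. This will prove (b).

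Let $\xi\in\Xi$, and choose $i\in I$ with $m_\xi(i)<m(i)$. For $t\in T_\xi$, work in $D_i/(E_t\cap D_i)$. There the members of $R_t$ of degree $i$ form an independent family $B$. By (\ref{inv}), the families
\[
\{y^{(i,j)}(n):n\in A_{t,c}\},\qquad j<m(i),
\]
are jointly independent there as well. Lemma \ref{lap} gives pairwise disjoint sets $B_j\subset B$, $j<m(i)$. Each $k\in K'_t$ contributes at most $m_\xi(i)<m(i)$ members to $B$. So there is $j(k)<m(i)$ such that none of them lies in $B_{j(k)}$.

This defines a finite coloring $k\mapsto j(k)$ of $U_\xi$. Choose a color $j$ whose class $U'_\xi$ belongs to $p_\xi$. For $t\in T_\xi$ put $s_t=(i,j)$, and let $R'_t$ be the part of $R_t$ that comes from $K'_t\cap U'_\xi$. The members of $R'_t$ of degree $i$ lie in $B\setminus B_j$. As $E_t$ is graded, independence modulo $E_t$ can be checked in each degree separately. Hence
\begin{equation}\label{fam}
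R'_t\cup\{y^{s_t}(n):n\in A_{t,c}\}\quad\text{is independent modulo }E_t.
\end{equation}
If $t\geq t_0$ lies in no $T_\xi$, $\xi\in\Xi$, then (\ref{fam}) holds with $R'_t=\emptyset$ and any $s_t\in J_m$.

The family in (\ref{fam}) is contained in $E_{t+1}$, so the union of these families over $t\geq t_0$ is independent modulo $E$. Let $\chi_c$ vanish on $E$ and on every $R'_t$, and take the value $1$ at $y^{s_t}(n)$ for $n\in A_{t,c}$. It is good because $U'_\xi\in p_\xi$ for each $\xi\in\Xi$.
\end{proof}

\section{The case $\alpha=\omega$ of the Comfort-like question for selectively pseudocompact groups}

The groups in this section need not be Abelian.

\begin{proof}[Proof of Theorem \ref{A}]
Subproducts are continuous images of the product, which gives one implication. Conversely, suppose that all finite subproducts of $\prod_{i\in I}G_i$ are selectively pseudocompact, and let $U_n=\prod_iU_n^i$, $n\in\omega$, be nonempty basic open sets. Together they restrict only countably many coordinates, and in the other coordinates we can use the identity throughout. So, adding trivial factors if necessary, we may assume that $I=\omega$. Choose $a_n\in U_n$.

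Fix $i$. The group $G_i$ is pseudocompact, hence precompact \cite{CR}, so it is a topological subgroup of a product of compact metrizable groups. Each $a_n^i$ has a neighborhood inside $U_n^i$ that depends on finitely many factors of this product. Projecting to countably many factors, we obtain a continuous homomorphism $\pi_i$ of $G_i$ onto a metrizable group $M_i$, and open sets $V^i_n\subset M_i$, such that
\[
a_n^i\in\pi_i^{-1}(V_n^i)\subset U_n^i\qquad(n\in\omega).
\]
We fix a metric on $M_i$ and assume that $V_n^i$ has diameter less than $2^{-n}$.

Each $M_i$ is pseudocompact and metrizable, hence compact. So there is an infinite $A\subset\omega$ such that, for every $i$, the sequence $(\pi_i(a_n^i))_{n\in A}$ converges to some $z^i\in M_i$. Choose $g^i\in G_i$ with $\pi_i(g^i)=z^i$. We shall select $x_n\in U_n$ accumulating at $g=(g^i)_{i\in\omega}$.

Partition $A$ into infinite sets $A_k$, $k\geq1$, and fix $k$. Since $\prod_{i<k}G_i$ is selectively pseudocompact, there are points
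\[
y_n\in\prod_{i<k}\pi_i^{-1}(V_n^i)\qquad(n\in A_k)
\]
with an accumulation point $y\in\prod_{i<k}G_i$. For $i<k$, the sequence $(\pi_i(y^i_n))_{n\in A_k}$ converges to $z^i$, so $\pi_i(y^i)=z^i$. Therefore $h^i=(y^i)^{-1}g^i$ belongs to the kernel of $\pi_i$. For $n\in A_k$ define
\[
x_n^i=\begin{cases}y_n^i\,h^i,&\text{if }i<k,\\ a_n^i,&\text{if }i\geq k.\end{cases}
\]
Then $x_n^i\in\pi_i^{-1}(V_n^i)$ for every $i$, so $x_n\in U_n$. Moreover, the projections of the points $x_n$, $n\in A_k$, to the first $k$ coordinates accumulate at $(y^ih^i)_{i<k}=(g^i)_{i<k}$.

Do this for every $k$, and put $x_n=a_n$ for $n\notin A$. A basic neighborhood of $g$ depends only on the first $k$ coordinates for some $k$, so it contains $x_n$ for infinitely many $n\in A_k$. Thus $g$ is an accumulation point of $(x_n)_{n\in\omega}$.
\end{proof}

\begin{Corol}\label{powers}
If all finite powers of a topological group are selectively pseudocompact, in particular if they are countably compact, then all its powers are selectively pseudocompact.
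\end{Corol}

\section{Groups with prescribed countable products}

In Theorem \ref{B}, the implication (i)$\Rightarrow$(ii) follows from Theorem \ref{A} and from the preservation of the three properties by projections. The converse is contained in the next result.

\begin{Teo}\label{real}
Let $0<|I|\le\cc$, and let $\CC\subset\PP\subset\Sel$ be lower sets such that $\Sel$ has finite character. Then there are precompact Boolean groups $(G_i)_{i\in I}$ of cardinality $\cc$, without nontrivial convergent sequences, which satisfy condition (i) of Theorem \ref{B}.
\end{Teo}
\begin{proof}
We first construct groups $H_i$ that depend only on $\Sel$. The groups $G_i$ will be dense subgroups of them. Note that $|\MM|\le\cc$.

\medskip\noindent\textbf{The groups $H_i$.}
Let $X$ be the disjoint union of sets $X_i$, $i\in I$, of cardinality $\cc$. Fix a sequence $(m_\xi)_{\xi<\cc}$ in $\Sel$ that takes each value $\cc$ times. Let $H=\bigoplus_iH_i$ be the Boolean group with basis
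\[
X\cup\{e_\xi^s:\xi<\cc,\ s\in J_{m_\xi}\},
\]
where the members of $X_i$ have degree $i$, and $e^s_\xi$ has the degree of $s$. Write $e_\xi=(e^s_\xi)_s\in H^{m_\xi}$. For $\Xi\subset\cc$, let $H(\Xi)$ be spanned by $X$ and the $e_\xi^s$ with $\xi\in\Xi$. We say that $\xi$ \emph{occurs} in $x\in H$ if some $e^s_\xi$ occurs in the expansion of $x$.

Choose independent arrays $f_\xi$ of type $m_\xi$, for $\xi<\cc$, so that:
\begin{itemize}
\item only ordinals smaller than $\xi$ occur in the entries of $f_\xi$;
\item each independent array in $H$ whose type is in $\Sel$ equals $f_\xi$ for $\cc$ many $\xi$.
\end{itemize}
To do so, assign to the independent arrays of each type $m\in\Sel$ pairwise disjoint subsets of $\{\xi:m_\xi=m\}$ of cardinality $\cc$. The ordinals occurring in a given array are bounded in $\cc$, since $\operatorname{cf}\cc>\omega$. Use the array at all its assigned ordinals above the bound. At the remaining ordinals use arrays of distinct elements of $X$. Observe that $r_\xi(k)=f_\xi(k)+e_\xi$ also defines an independent array.

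For a countable $B\subset X$, define a homomorphism $\chi_B:H\to2$ as follows. On $X$ it is the characteristic function of $B$, and recursively
\begin{equation}\label{lim}
\chi_B(e^s_\xi)=\ulim{p_\xi}_k\chi_B(f^s_\xi(k)).
\end{equation}
Give $H_i$ the weakest topology in which the restrictions of all $\chi_B$ are continuous. This is a precompact group topology of weight at most $\cc$. By (\ref{lim}), $e_\xi$ is a $p_\xi$-limit of $f_\xi$ in $H^{m_\xi}$. Induction on $\xi$ then shows that $\spn{X_i}$ is dense in $H_i$.

As in \cite{HMRS,TT23}, call $\Xi\subset\cc$ \emph{suitably closed} if the entries of $f_\xi$ lie in $H(\Xi)$ for all $\xi\in\Xi$. Each countable subset of $\cc$ is contained in a least suitably closed set, which is countable. For $x\in H$, take the least suitably closed $\Xi$ with $x\in H(\Xi)$. The \emph{base} $\bs(x)$ is the countable set of elements of $X$ that occur in $x$ or in an entry of some $f_\xi$, $\xi\in\Xi$. By (\ref{lim}), $\chi_B(x)=0$ whenever $B\cap\bs(x)=\emptyset$.

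\begin{Cla}\label{c1}
Let $\Xi$ be countable and suitably closed, let $Z\subset H(\Xi)$ be countable, and let $\chi:H\to2$ be good for the arrays $r_\xi$, $\xi\in\Xi$. Then $\chi$ agrees on $Z$ with some $\chi_B$. Consequently, each $H_i$ is Hausdorff.
\end{Cla}
\begin{pcl}
Let $B$ be the set of those $a\in X$ with $\chi(a)=1$ which occur in an element of $Z$ or in an entry of some $f_\xi$, $\xi\in\Xi$. Goodness says that $\chi$ satisfies (\ref{lim}) for $\xi\in\Xi$. By induction, $\chi(e_\xi^s)=\chi_B(e^s_\xi)$ for $\xi\in\Xi$, and so $\chi$ and $\chi_B$ agree on $Z$.

Given a nonzero $x\in H_i$, choose such a $\Xi$ with $x\in H(\Xi)$. Lemma \ref{char}(a), with $E=\spn{x}$ and $m=0$, gives a good $\chi$ with $\chi(x)=1$. Hence $\chi_B(x)=1$ for some $B$.
\end{pcl}

\begin{Cla}\label{c2}
For every $m\in\MM$ there are nonempty open sets $O_k\subset H^m$, $k\in\omega$, such that every choice of points $y(k)\in O_k$ is an independent array. If $m$ is finite and $m\notin\Sel$, then no independent array of type $m$ has an accumulation point in $H^m$.
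\end{Cla}
\begin{pcl}
The first assertion is trivial for $m=0$. Otherwise, list the pairs $(k,s)$ with $s\in J_m[k]$ as $(k_l,s_l)$, $l\in\omega$. Choose distinct $a_l\in X$, with $a_l$ of the degree of $s_l$. Let $O_k$ consist of the $z\in H^m$ such that, whenever $k_l=k$,
\[
\chi_{\{a_l\}}(z^{s_l})=1\quad\text{and}\quad\chi_{\{a_{l'}\}}(z^{s_l})=0\ \text{ for all }l'<l.
\]
This set is open, and it is nonempty since we may take $z^{s_l}=a_l$. Suppose that $y(k)\in O_k$ for all $k$. On a nonempty finite sum of elements $y^{s_l}(k_l)$, the character $\chi_{\{a_l\}}$ with the least index $l$ involved takes the value $1$. So $y$ is independent.

Now let $m\notin\Sel$ be finite. Then $m\ne0$ and $m\not\le m_\xi$ for every $\xi$. Let $y$ be an independent array of type $m$, and let $x\in H^m$. Choose a countable suitably closed $\Xi$ such that $H(\Xi)$ contains the coordinates of $x$ and the entries of $y$. Apply Lemma \ref{char}(b) with $E=\spn{x^s:s\in J_m}$. By Claim \ref{c1}, we may take the resulting $\chi_0,\chi_1$ to be of the form $\chi_B$, keeping their values on $x$ and $y$. Then
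\[
\{z\in H^m:\chi_c(z^s)=0\text{ for all }c<2,\ s\in J_m\}
\]
is a neighborhood of $x$ that contains $y(n)$ for only finitely many $n$.
\end{pcl}

A \emph{bundle} in $J_m$ is a nonempty finite subset whose elements all have the same degree $i$. If $w$ is an array of type $m$ and $v$ is such a bundle, then $w^v$ is a sequence in $H_i$, and its limits are taken in $H_i$. Call $w$ \emph{separated} if, for each bundle $v$, no point is both a $q$-limit and a $q'$-limit of $w^v$ for distinct $q,q'\in\omega^*$. Subsequences of separated arrays are separated. For $\Xi\subset\cc$, put
\[
Q(w,\Xi)=\{q\in\omega^*:\text{for some bundle $v$, }\ulim{q}w^v\text{ exists and lies in }H(\Xi)\}.
\]

\begin{Cla}\label{c3}
Let $\Xi\subset\cc$ and $|\Xi|<\cc$. If $w$ is separated, then $|Q(w,\Xi)|\le|\Xi|+\omega$. Every independent array has a separated subsequence $w$ with $Q(w,\Xi)=\emptyset$.
\end{Cla}
\begin{pcl}
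Each $x\in H(\Xi)$ has the form $e+u$, where $u\in\spn{X}$ and $e$ is a finite sum of generators $e_\xi^s$ with $\xi\in\Xi$. There are at most $|\Xi|+\omega$ possibilities for $e$. Suppose that $x$ is an accumulation point of $w^v$. If $a\in X$ lies neither in $\bs(e)$ nor in the base of an entry of $w$, then $\chi_{\{a\}}(x)=\chi_{\{a\}}(e)=0$, so $a$ does not occur in $u$. Thus each $e$ allows only countably many $u$. When $w$ is separated, $x$ and $v$ determine $q$. This proves the first assertion.

Let $y$ be an independent array. Apply Lemma \ref{char}(a) with $E=0$ and with a countable suitably closed set containing the ordinals that occur in the entries of $y$. This gives an infinite $S\subset\omega$. Let $v$ be a bundle, $s\in v$ and $S'\subset S$, and take for $g$ the characteristic function of $\{s\}\times S'$. By Claim \ref{c1}, there is $B$ such that, for all but finitely many $n\in S$,
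\[
\chi_B(y^v(n))=1\iff n\in S'.
\]
So the subsequence $y'$ indexed by $S$ is separated.

Now $|Q(y',\Xi)|<\cc$, and an ultrafilter in $\omega^*$ contains at most one member of an almost disjoint family. Hence some infinite subset of $\omega$ belongs to no member of $Q(y',\Xi)$. Let $w$ be the subsequence of $y'$ indexed by this set.
\end{pcl}

In particular, $H_i$ has no nontrivial convergent sequences. Indeed, an injective sequence in $H_i$ has an independent subsequence, hence a separated one, and the latter cannot converge.

\begin{Cla}\label{c4}
Let $X'\subset X$ satisfy $|X_i\setminus X'|=\cc$ for all $i$. Given $\lambda\le\cc$ and nonempty open sets $V_\gamma\subset H_{i_\gamma}$, $\gamma<\lambda$, there are $z_\gamma\in V_\gamma\cap\spn{X}$ which form an independent family modulo $\spn{X'}$.
\end{Cla}
\begin{pcl}
We proceed by recursion on $\gamma$. Choose $u_\gamma\in V_\gamma\cap\spn{X}$, and a neighborhood of $u_\gamma$ inside $V_\gamma$ defined by finitely many characters $\chi_{B_1},\dots,\chi_{B_l}$. Choose $a\in X_{i_\gamma}\setminus(X'\cup B_1\cup\dots\cup B_l)$ that occurs neither in $u_\gamma$ nor in an earlier $z_\delta$. Put $z_\gamma=u_\gamma+a$.
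\end{pcl}

\begin{Cla}\label{c5}
Let $\Xi,\Phi\subset\cc$ have cardinality less than $\cc$, and let $X'\subset X$. Let $f$ be an array of type $m\in\Sel$ whose entries lie in $\spn{X}$ and form an independent family modulo $\spn{X'}$. Then there is $\xi\notin\Xi\cup\Phi$ such that $f_\xi$ is a subsequence of $f$, and
\[
Q(w,\Xi\cup\{\xi\})=Q(w,\Xi)
\]
for every array $w$ whose entries have their bases contained in $X'$.
\end{Cla}
\begin{pcl}
Let $L$ be the subgroup of those $x\in H$ such that $\chi_B(x)=0$ for all countable $B\subset X\setminus X'$. For $w$ as in the statement, all ultrafilter limits of the sequences $w^v$ lie in $L$. So it is enough to find $\xi\notin\Xi\cup\Phi$ such that $f_\xi$ is a subsequence of $f$ and $L\cap H(\Xi\cup\{\xi\})\subset H(\Xi)$.

Take an almost disjoint family $\{S_\gamma:\gamma<\cc\}$ of infinite subsets of $\omega$. Choose $\xi_\gamma\notin\Xi\cup\Phi$ such that $f_{\xi_\gamma}$ is the subsequence of $f$ indexed by $S_\gamma$. Suppose that no $\xi_\gamma$ works. Then for each $\gamma$ there are a nonempty finite $v\subset J_m$, a finite sum $e$ of generators $e_\eta^s$ with $\eta\in\Xi$, and $u_\gamma\in\spn{X}$, such that
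\[
\sum_{s\in v}e^s_{\xi_\gamma}+e+u_\gamma\in L.
\]
There are fewer than $\cc$ pairs $(v,e)$, so two distinct ordinals $\gamma,\delta$ have the same pair. With $u=u_\gamma+u_\delta$, we get
\[
x:=\sum_{s\in v}e^s_{\xi_\gamma}+\sum_{s\in v}e^s_{\xi_\delta}+u\in L.
\]
After at most one term is deleted, the sequence $(f^v(k))_{k\in\omega}$ is independent modulo $\spn{X'}+\spn{u}$. So some homomorphism $\spn{X}\to2$ vanishes on $X'$ and at $u$, and for all large $k$ takes the value $1$ at $f^v(k)$ exactly when $k\in S_\gamma$. Let $B$ be the set of elements of $X$ which occur in $u$ or in an entry of $f$, and at which this homomorphism equals $1$. Then $B$ is countable and disjoint from $X'$. By (\ref{lim}), $\chi_B(x)=1+0+0=1$, a contradiction.
\end{pcl}

\medskip\noindent\textbf{The groups $G_i$.}
Fix $X^*\subset X$ that meets each $X_i$ in a countably infinite set. For each $m\in\MM$, fix a base of $H^m$ consisting of at most $\cc$ nonempty open boxes. For $m\in\PP$, apply Claim \ref{c4}, with $X'=X^*$, to all the sides of all these boxes. This gives a dense set $D_m\subset H^m$ such that the coordinates of its points lie in $\spn{X}$ and, taken all together, are independent modulo $\spn{X^*}$.

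A \emph{task} is an object of one of the following four kinds:
\begin{enumerate}
\item[(C)] an independent array whose type is in $\CC$;
\item[(P)] an injective sequence in $D_m$, where $m\in\PP$;
\item[(S)] a sequence of basic boxes of $H^m$, where $m\in\Sel$ is finite;
\item[(W)] an independent array of type $m$, where either $m\notin\PP$, or $m\notin\CC$ and all entries lie in $X^*$.
\end{enumerate}
There are at most $\cc$ tasks. List them in a sequence of length $\cc$, allowing repetitions.

We construct increasing continuous sequences $(\Xi_\alpha)_{\alpha\le\cc}$, $(\Phi_\alpha)_{\alpha\le\cc}$ and $(\WW_\alpha)_{\alpha\le\cc}$, starting with empty sets. The ordinals in $\Xi_\alpha$ have been accepted, those in $\Phi_\alpha$ have been forbidden, and the arrays in $\WW_\alpha$ are to have no accumulation point. We require that:
\begin{enumerate}[(1)]
\item $\Xi_\alpha$ and $\Phi_\alpha$ are disjoint subsets of $\cc$, and $|\Xi_\alpha|,|\Phi_\alpha|,|\WW_\alpha|\le|\alpha|+\omega$;
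\item every member of $\WW_\alpha$ is a separated array of kind (W);
\item if $w\in\WW_\alpha$ and $q\in Q(w,\Xi_\alpha)$, then for some coordinate $s$ either $\ulim{q}w^s$ does not exist, or a member of $\Phi_\alpha$ occurs in it.
\end{enumerate}
These conditions are preserved at limit stages. Suppose that they hold at $\alpha<\cc$, and consider task number $\alpha$.

If it is of kind (W), Claim \ref{c3} gives a separated subsequence $w$ of it with $Q(w,\Xi_\alpha)=\emptyset$. Add $w$ to $\WW_\alpha$, and change nothing else.

In the other cases we put $\WW_{\alpha+1}=\WW_\alpha$ and $\Xi_{\alpha+1}=\Xi_\alpha\cup\{\xi\}$, where $\xi\notin\Xi_\alpha\cup\Phi_\alpha$ is chosen as follows.
\begin{itemize}
\item For (C), take $\xi$ such that $f_\xi$ is the given array.
\item For (P), apply Claim \ref{c5} to the given sequence, with $X'=X^*$.
\item For (S), let $X'$ be the union of the bases of all entries of members of $\WW_\alpha$, so that $|X'|<\cc$. By Claim \ref{c4}, choose a point $f(k)$ in the $k$th box so that the entries of $f$ lie in $\spn{X}$ and are independent modulo $\spn{X'}$. Then apply Claim \ref{c5} to $f$ and $X'$.
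\end{itemize}
In all three cases, for every $w\in\WW_\alpha$ of type $m$,
\begin{equation}\label{alt}
m\not\le m_\xi\qquad\text{or}\qquad Q(w,\Xi_{\alpha+1})=Q(w,\Xi_\alpha).
\end{equation}
For (C), the first alternative holds because $m_\xi\in\CC$ and $m\notin\CC$. For (S), the second holds by Claim \ref{c5}. For (P), if $m\le m_\xi$ then $m\in\PP$, so the entries of $w$ lie in $X^*$, and Claim \ref{c5} gives the second alternative.

Let $w\in\WW_\alpha$ have type $m$, and let $q\in Q(w,\Xi_{\alpha+1})\setminus Q(w,\Xi_\alpha)$. By (\ref{alt}) there is $i$ with $m_\xi(i)<m(i)$. The group $H_i\cap H(\Xi_{\alpha+1})$ has finite dimension $m_\xi(i)$ modulo $H_i\cap H(\Xi_\alpha)$. Suppose that the limits $\ulim{q}w^{(i,j)}$, $j\le m_\xi(i)$, all existed and belonged to $H(\Xi_{\alpha+1})$. Then a nonempty sum of them would belong to $H(\Xi_\alpha)$, contrary to $q\notin Q(w,\Xi_\alpha)$. So one of these limits does not exist, or an ordinal $\eta\notin\Xi_{\alpha+1}$ occurs in it. In the latter case we forbid one such $\eta$.

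Let $\Phi_{\alpha+1}$ consist of $\Phi_\alpha$ and the ordinals just forbidden. By Claim \ref{c3} there are at most $|\alpha|+\omega$ pairs $(w,q)$ to consider, so (1)--(3) hold at $\alpha+1$. This completes the recursion. Define
\[
G_i=H_i\cap H(\Xi_{\cc})\qquad(i\in I).
\]
Since $G_i\supset\spn{X_i}$, it is a dense subgroup of $H_i$ of cardinality $\cc$.

No $w\in\WW_{\cc}$ has an accumulation point in $G^m$, where $m\neq0$ is its type. Indeed, if $\ulim{q}w\in G^m$, then $q\in Q(w,\Xi_{\cc})$. By (3), an ordinal in $\Phi_{\cc}$ occurs in a coordinate of this limit. That is impossible, as $\Phi_{\cc}\cap\Xi_{\cc}=\emptyset$. On the other hand, for $\xi\in\Xi_{\cc}$ the array $f_\xi$ has the accumulation point $e_\xi\in G^{m_\xi}$.

\begin{Cla}
$G^m$ is countably compact if and only if $m\in\CC$.
\end{Cla}
\begin{pcl}
If $m\in\CC$, the tasks (C) ensure that every independent array of any type $m'\le m$ has an accumulation point in $G^{m'}$, and Lemma \ref{red} applies. If $m\notin\CC$, take an array of type $m$ whose entries are distinct elements of $X^*$. It lies in $G^m$ and is a task (W). So one of its subsequences has no accumulation point in $G^m$.
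\end{pcl}

\begin{Cla}
$G^m$ is countably pracompact if and only if $m\in\PP$.
\end{Cla}
\begin{pcl}
If $m\in\PP$, then $D_m$ is a dense subset of $G^m$. By the tasks (P), each injective sequence in $D_m$ has an accumulation point in $G^m$. Every other sequence in $D_m$ has a constant or an injective subsequence.

If $m\notin\PP$, let $Z$ be dense in $G^m$, and hence in $H^m$. By Claim \ref{c2}, $Z$ contains an independent array. This array is a task (W), so one of its subsequences has no accumulation point in $G^m$.
\end{pcl}

\begin{Cla}
$G^m$ is selectively pseudocompact if and only if $m\in\Sel$.
\end{Cla}
\begin{pcl}
Let $m$ be finite. If $m\in\Sel$, the tasks (S) select from every sequence of basic boxes a sequence in $G^m$ with an accumulation point in $G^m$. If $m\notin\Sel$, the open sets of Claim \ref{c2} meet the dense subgroup $G^m$, and no selection from them has an accumulation point.

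For arbitrary $m$, the claim now follows from Theorem \ref{A} and the finite character of $\Sel$.
\end{pcl}

The last three claims prove the theorem.
\end{proof}

We list some consequences.

\begin{Corol}\label{cor}
The following hold in ZFC.
\begin{enumerate}[(a)]
\item The cardinals that answer Question \ref{qsel} are exactly the positive integers.
\item There is a group $G$ with all finite powers countably compact such that $G^\omega$ is not countably pracompact. All powers of $G$ are selectively pseudocompact.
\item There is a group which is not countably pracompact and has all powers selectively pseudocompact.
\item For every graph on a nonempty set $I$ of at most $\cc$ vertices, there are groups $(G_i)_{i\in I}$ such that each $G_i^\omega$ is countably compact and, for distinct $i,j\in I$, the product $G_i\times G_j$ is countably compact if $i$ and $j$ are adjacent, and is not selectively pseudocompact otherwise.
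\end{enumerate}
\end{Corol}
\begin{proof}
For (a)--(c), let $I$ be a singleton and identify $\MM$ with $\omega+1$. In (a), Corollary \ref{powers} excludes infinite cardinals, and a positive integer $n$ is realized by $\CC=\PP=\Sel=\{0,\dots,n-1\}$. For (b), take $\CC=\PP=\omega$ and $\Sel=\omega+1$. For (c), take $\CC=\PP=\{0\}$ and $\Sel=\omega+1$. In both cases Corollary \ref{powers} deals with the uncountable powers. For (d), let $\CC=\PP=\Sel$ consist of the $m$ whose support is a clique.
\end{proof}

A group as in (c) was obtained in \cite{TT22} from a selective ultrafilter.

\section{Some remarks and questions}

Theorem \ref{A} holds for index sets of any size, but some bound on $|I|$ is necessary in Theorem \ref{B}. Given a sequence $\vec U$ of nonempty open subsets of a group $G$, let $T(\vec U)$ be the set of $p\in\omega^*$ for which some selection from $\vec U$ has a $p$-limit. A product $G\times G'$ is selectively pseudocompact exactly when $T(\vec U)\cap T(\vec U')\neq\emptyset$ for all such sequences $\vec U$ in $G$ and $\vec U'$ in $G'$. So the groups $G'$ for which this happens depend only on the family of the sets $T(\vec U)$, and there are at most $\theta=2^{2^{2^{\cc}}}$ such families. Consequently, a graph consisting of $\theta^+$ disjoint edges cannot be realized as in Corollary \ref{cor}(d).

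\begin{Ques}
What is the least cardinality of a set $I$ for which Theorem \ref{B} fails? Does the theorem hold in ZFC for $|I|=2^{\cc}$?
\end{Ques}

The groups in Theorem \ref{real} are Boolean, and Lemma \ref{abs} uses the finiteness of the ground field.

\begin{Ques}
Can the groups in Theorem \ref{B} always be chosen connected?
\end{Ques}

\end{document}
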